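\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Add}{\mathrm{Add}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\res}{\mathbin{\upharpoonright}}
\renewcommand{\emptyset}{\varnothing}

\title[Exacting cardinals, subcompactness and choice]{Exacting cardinals, subcompactness, and\\ the Axiom of Choice}
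\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilera, Bagaria and L\"ucke obtained a model of $\ZFC$ with an ultraexacting cardinal from the axiom I0. To place such a cardinal above an extendible cardinal, they used a $C^{(3)}$-Reinhardt cardinal with a supercompact cardinal above it. We improve both results.

First, I0 already yields an ultraexacting cardinal $\lambda$ that is a limit of $\lambda^+$-subcompact cardinals, whereas it cannot yield one above a $\lambda$-supercompact cardinal. Second, a model of $\ZFC$ with an exacting or ultraexacting cardinal above an extendible cardinal can be obtained in $\ZF$ from embeddings of $V_\lambda$ and $V_{\lambda+1}$ alone, with no Reinhardt cardinal and no supercompact cardinal above $\lambda$. Finally, we show that a regular stationary limit of ultraexacting cardinals, which L\"ucke and Poveda obtained from a supercompact totally Reinhardt cardinal, is equiconsistent with a choiceless Vop\v{e}nka form of the axiom I1. There is a parallel equiconsistency for exacting cardinals.
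\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Following Aguilera, Bagaria and L\"ucke \cite{ABL}, a cardinal $\lambda$ is \emph{exacting} if for each $\zeta>\lambda$ some $X\prec V_\zeta$ with $V_\lambda\cup\{\lambda\}\subseteq X$ admits an elementary embedding $j:X\to V_\zeta$ that fixes $\lambda$ and moves a smaller ordinal. It is \emph{ultraexacting} if one can also arrange that $j\res V_\lambda\in X$. These cardinals have countable cofinality and are regular in $\HOD$. For this reason, the consistency of an exacting cardinal above an extendible cardinal would refute Woodin's HOD Conjecture \cite[Theorem B]{ABL}.

Two consistency theorems for ultraexacting cardinals are proved in \cite{ABL}. The first, \cite[Theorem C]{ABL}, produces one from I0. The second, \cite[Theorem E]{ABL}, produces one that is a limit of extendible cardinals. It starts from a model of $\ZF$ with a $C^{(3)}$-Reinhardt cardinal and a supercompact cardinal above the critical sequence. There is a wide gap between the two, and it can be narrowed from either side. One can ask how much supercompactness below $\lambda$ is available from I0, and one can ask how much of the Reinhardt embedding is needed to get an extendible cardinal below $\lambda$.

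\subsection{Earlier work}
Aguilera, Bagaria, Goldberg and L\"ucke \cite{ABGL} showed that an ultraexacting cardinal is equiconsistent with I0, and they placed exacting cardinals strictly between I3 and I2. They also characterized both notions by rank-into-rank embeddings with ordinal definable predicates. This identifies ultraexactingness with a hypothesis that Woodin \cite{Woodin} had already obtained above an extendible cardinal from choiceless assumptions.

L\"ucke and Poveda \cite{LP} built a model with a proper class of exacting cardinals from I2. They showed that the Weak HOD Conjecture rules out a stationary set of exacting cardinals in a regular cardinal. They also obtained a regular stationary limit of ultraexacting cardinals from a cardinal that is both supercompact and totally Reinhardt. In the other direction, Blue and Goldberg \cite{Goldberg} proved that the stronger \emph{cover exacting} cardinals cannot lie above an extendible cardinal.

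\subsection{Summary of results}
Our first theorem, proved in \S\ref{sec:sub}, strengthens the conclusion of \cite[Theorem C]{ABL} without changing its hypothesis. For a strong limit cardinal $\lambda$, the property of $\lambda^+$-subcompactness lies between ${<}\lambda$-supercompactness and $2^\lambda$-supercompactness.

\begin{theoremletter}\label{thm:A}
Suppose that I0 holds at $\lambda$ and that $g$ is $\Add(\lambda^+,1)$-generic over $V$. Then $L(V_{\lambda+1})[g]$ is a model of $\ZFC$ in which $\lambda$ is ultraexacting and a limit of $\lambda^+$-subcompact cardinals.
\end{theoremletter}

By \cite{ABGL}, this conclusion is equiconsistent with I0. Subcompactness cannot be replaced by $\lambda$-supercompactness (Proposition \ref{prop:sharp}). It cannot hold below an exacting cardinal whose successor is computed correctly by $\HOD$ (Proposition \ref{prop:cover}).

The other two theorems concern \cite[Theorem E]{ABL}. In $\ZF$, we take the characterizations of \cite{ABGL} as the definitions of exacting and ultraexacting cardinals (Definition \ref{def:exacting}). These mention no embeddings beyond $V_{\lambda+1}$.

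\begin{theoremletter}[$\ZF$]\label{thm:B}
Let $\lambda$ be an exacting cardinal.
\begin{enumerate}
\item If $\lambda\in C^{(3)}$, then $\ZFC$ is consistent with an exacting cardinal above infinitely many extendible cardinals.
\item If $V_\lambda\prec V_\kappa$ for some inaccessible $\kappa>\lambda$, then $\ZFC$ is consistent with an exacting cardinal that is a limit of extendible cardinals.
\end{enumerate}
The same holds with ``ultraexacting'' in place of ``exacting'' throughout.
\end{theoremletter}

The supremum of the critical sequence of a $C^{(3)}$-Reinhardt embedding is ultraexacting and belongs to $C^{(3)}$. So part (1) strengthens \cite[Conclusion 6.8]{ABL}: the supercompact cardinal is dropped, and the Reinhardt embedding is replaced by exactingness. Part (2) reaches the full conclusion of \cite[Theorem E]{ABL} without a Reinhardt cardinal, but it asks for more correctness of $V_\lambda$ than that theorem does.

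For stationary sets of exacting cardinals we can identify the exact choiceless hypothesis. An inaccessible cardinal $\kappa$ is \emph{I1-Vop\v{e}nka} if for every $A\subseteq V_\kappa$ there is $\lambda<\kappa$ such that $(V_\lambda,A\cap V_\lambda)\prec(V_\kappa,A)$ and $(V_{\lambda+1},A\cap V_{\lambda+1})$ has an elementary self-embedding whose critical sequence is cofinal in $\lambda$. This property and its weak form (Definition \ref{def:vop}) do not mention definability, and both contradict the Axiom of Choice.

\begin{theoremletter}\label{thm:C}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZF$ $+$ ``there is an I1-Vop\v{e}nka cardinal''.
\item $\ZFC$ $+$ ``the ultraexacting cardinals are stationary in some uncountable regular cardinal''.
\end{enumerate}
The same holds for weakly I1-Vop\v{e}nka cardinals and exacting cardinals.
\end{theoremletter}

Totally Reinhardt cardinals are I1-Vop\v{e}nka, so Theorem \ref{thm:C} reduces the hypothesis of L\"ucke and Poveda to an optimal one.

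The proof of Theorem \ref{thm:A} combines Cramer's theorem on inverse limit reflection \cite{Cramer} with a master condition argument. Theorems \ref{thm:B} and \ref{thm:C}, proved in \S\ref{sec:choice} and \S\ref{sec:strength}, use a version of Woodin's forcing for the Axiom of Choice \cite[Theorem 226]{Woodin}. In \cite{ABL}, a single embedding is lifted through that forcing below a master condition. This does not suffice for exacting cardinals, where the embedding depends on the condition. We instead lift \emph{every} embedding of $V_\lambda$, by changing the generic filter on the target side.

\section{Exacting Cardinals without Choice}\label{sec:prelim}

In this section we work in $\ZF$. For background, see \cite{Kanamori}. An uncountable cardinal $\kappa$ is \emph{inaccessible} if no $V_\alpha$ with $\alpha<\kappa$ maps cofinally into $\kappa$. In that case $V_\kappa\models\ZF$, and $\kappa$ stays inaccessible after forcing with any element of $V_\kappa$. Moreover, for each $A\subseteq V_\kappa$, the ordinals $\alpha$ with $(V_\alpha,A\cap V_\alpha)\prec(V_\kappa,A)$ form a club in $\kappa$. We write $\lambda\in C^{(n)}$ for $V_\lambda\prec_{\Sigma_n}V$.

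An \emph{I3-embedding at $\lambda$} is a non-trivial elementary embedding $j:V_\lambda\to V_\lambda$ whose critical sequence $\kappa_0=\crit(j)$, $\kappa_{n+1}=j(\kappa_n)$ is cofinal in $\lambda$. In $\ZFC$, the last requirement is automatic for limit $\lambda$, by Kunen's theorem. Each $\kappa_n$ is inaccessible, $V_{\kappa_n}\prec V_\lambda$, and $j$ moves every ordinal in $[\kappa_0,\lambda)$. For $x\subseteq V_\lambda$ we put
\[j_+(x)=\bigcup_{\alpha<\lambda}j(x\cap V_\alpha).\]
Tuples of subsets of $V_\lambda$ are coded by $x_0\oplus\dots\oplus x_n=\bigcup_{i\le n}\{i\}\times x_i$. The map $j_+$ commutes with this coding.

\begin{definition}\label{def:exacting}
Let $\lambda$ be a limit ordinal.
\begin{enumerate}
\item $\lambda$ is \emph{exacting} if for every ordinal definable $A\subseteq V_{\lambda+1}$ and every $x\in A$ there is an I3-embedding $j$ at $\lambda$ with $j_+(x)\in A$.
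\item $\lambda$ is \emph{ultraexacting} if for every ordinal definable $A\subseteq V_{\lambda+1}$ there is an I3-embedding $j$ at $\lambda$ with $j_+[A]\subseteq A$.
\end{enumerate}
\end{definition}

In $\ZFC$, this agrees with the original definition because of the following result.

\begin{theorem}[$\ZFC$; {\cite[\S 3]{ABGL}}]
A cardinal $\lambda$ is exacting in the sense of \cite{ABL} if and only if every non-empty ordinal definable $A\subseteq V_{\lambda+1}$ has elements $x,y$ with a non-trivial elementary embedding $(V_\lambda,x)\to(V_\lambda,y)$. It is ultraexacting in the sense of \cite{ABL} if and only if $(V_{\lambda+1},A)$ has a non-trivial elementary self-embedding for every ordinal definable $A\subseteq V_{\lambda+1}$.
\end{theorem}

To compare the two formulations, recall that an I3-embedding $j$ is elementary from $(V_\lambda,x)$ to $(V_\lambda,y)$ exactly when $y=j_+(x)$. In the exacting case, apply the theorem to the set of those $x\in A$ that no $j_+$ maps into $A$. In the ultraexacting case, apply Definition \ref{def:exacting} to the satisfaction relation of $(V_{\lambda+1},A)$.

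Both properties pass from $V$ to $L(V_\kappa)$ and to $V_\kappa$ whenever $\kappa>\lambda$ is inaccessible. If $j:V\to V$ is a non-trivial elementary embedding, then the supremum of its critical sequence is ultraexacting, because $j$ would fix the least ordinal definable counterexample.

\begin{lemma}\label{lem:parameters}
If $\lambda$ satisfies one of the clauses of Definition \ref{def:exacting}, then it satisfies that clause for all $A$ that are ordinal definable from an element of $V_\lambda$.
\end{lemma}

\begin{proof}
Write $A=A_z$, where $z\in V_\beta$, $\beta<\lambda$, and $\langle A_u\mid u\in V_\beta\rangle$ is ordinal definable. Let
\[A'=\{\{\beta\}\oplus\{u\}\oplus x\mid u\in V_\beta,\ x\in A_u\}.\]
If $j_+$ maps $\{\beta\}\oplus\{z\}\oplus x$ into $A'$, then $j(\beta)=\beta$. Hence $\beta<\crit(j)$, so $j(z)=z$ and $j_+(x)\in A$.
\end{proof}

\section{Ultraexacting Cardinals and Subcompactness}\label{sec:sub}

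In this section we work in $\ZFC$. We fix a cardinal $\lambda$ of countable cofinality with $|V_\lambda|=\lambda$, and we write $H$ for $H(\lambda^+)$.

A \emph{reflection} of a set $A\subseteq H$ is an elementary embedding
\[\pi:(H(\bar\lambda^+),\in,\bar A)\longrightarrow(H,\in,A),\]
where $\bar\lambda<\lambda$ is a cardinal. We call $\bar\lambda$ the \emph{height} of $\pi$, and we call $\pi(\crit(\pi))$ its \emph{target}. By elementarity, $\pi(\bar\lambda)=\lambda$, $|V_{\bar\lambda}|=\bar\lambda$, and $\bar\lambda$ has countable cofinality. So $\crit(\pi)<\bar\lambda$, and the target is less than $\lambda$. Since $2^{\bar\lambda}<\lambda$, every reflection is an element of $H$.

The next definition is a case of the generalization of Jensen's subcompactness studied by Brooke-Taylor and Friedman \cite{BTF}.

\begin{definition}
A cardinal $\delta<\lambda$ is \emph{$\lambda^+$-subcompact} if every $A\subseteq H$ has a reflection with target $\delta$ and height less than $\delta$.
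\end{definition}

\begin{lemma}\label{lem:subcompact}
Suppose that for all $A\subseteq H$ and $\beta<\lambda$ there is a reflection of $A$ with critical point above $\beta$. Then $\lambda$ is a limit of $\lambda^+$-subcompact cardinals.
\end{lemma}

\begin{proof}
Fix $\beta<\lambda$. We first find $\delta\in(\beta,\lambda)$ such that every subset of $H$ has a reflection with target $\delta$. If there is none, choose a counterexample $A_\delta$ for each $\delta$. Let $\pi$ be a reflection of $\bigcup_\delta\{\delta\}\times A_\delta$ with critical point above $\beta$, and let $\delta$ be its target. Since $\delta\in\ran(\pi)$, the map $\pi$ is also a reflection of $A_\delta$, a contradiction.

Fix such a $\delta$ and let $A\subseteq H$. Let $\mu$ be the least height of a reflection of $A$ with target $\delta$. We show that $\mu<\delta$. Let $S$ be the satisfaction relation of $(H,\in,A)$, and let $\pi$ be a reflection of $S$ with target $\delta$, critical point $\bar\delta$ and height $\bar\lambda$. As $\mu$ is definable from $\delta$ in $(H,\in,S)$, we have $\mu=\pi(\bar\mu)$ for some $\bar\mu<\bar\lambda$. By elementarity, there is an elementary embedding
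\[\pi_0:(H(\bar\mu^+),\in,A_0)\longrightarrow(H(\bar\lambda^+),\in,\pi^{-1}[A])\]
that sends its critical point to $\bar\delta$. Then $\pi\circ\pi_0$ is a reflection of $A$ with target $\delta$ and height $\bar\mu$. Hence $\mu\le\bar\mu$, which means that $\pi(\mu)=\mu$. Kunen's theorem, applied to $\pi\res V_{\mu+2}$, now gives $\mu<\bar\delta<\delta$.
\end{proof}

\subsection{Subcompactness from I0}
We use two earlier results. Recall that I0 holds at $\lambda$ if there is an elementary embedding $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$. Let $\Theta$ be the supremum of the ordinals onto which $V_{\lambda+1}$ can be mapped in $L(V_{\lambda+1})$.

\begin{theorem}[{\cite[Theorem 3.30]{ABL}}]\label{thm:ABL}
If I0 holds at $\lambda$ and $g$ is $\Add(\lambda^+,1)$-generic over $V$, then $L(V_{\lambda+1})[g]$ is a model of $\ZFC$ in which $\lambda$ is ultraexacting.
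\end{theorem}

The second is Cramer's inverse limit reflection theorem, which extends work of Laver \cite{Laver}.

\begin{theorem}[{\cite[\S 3]{Cramer}}]\label{thm:Cramer}
Suppose that I0 holds at $\lambda$, and let $\beta<\lambda$. For unboundedly many $\alpha<\Theta$, there are $\bar\lambda<\lambda$, an ordinal $\bar\alpha$, and an elementary embedding
\[J:L_{\bar\alpha}(V_{\bar\lambda+1})\longrightarrow L_\alpha(V_{\lambda+1})\]
with $J(V_{\bar\lambda+1})=V_{\lambda+1}$ and $\crit(J)>\beta$.
\end{theorem}

Concerning the bound on the critical point: $J$ is an inverse limit of roots of restrictions of an I0-embedding $j$. These roots can be chosen with critical points above any given ordinal less than $\crit(j)$, and $\crit(j)$ can be made larger than $\beta$ by passing to an iterate of $j$.

\begin{lemma}\label{lem:inner}
Suppose that I0 holds at $\lambda$. Then for all $\beta<\lambda$, every $R\subseteq H$ in $L(V_{\lambda+1})$ has a reflection with critical point above $\beta$.
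\end{lemma}

\begin{proof}
In $L(V_{\lambda+1})$, the set $H$ is a surjective image of $V_{\lambda+1}$. So $L_\Theta(V_{\lambda+1})$ contains $H$ and all subsets of $H$ that lie in $L(V_{\lambda+1})$. Suppose that the lemma fails for $\beta$. Take $\alpha$ and $J$ as in Theorem \ref{thm:Cramer} such that $L_\alpha(V_{\lambda+1})$ contains $H$, a counterexample $R$, and the satisfaction relation of $(H,\in,R)$.

In $L_\alpha(V_{\lambda+1})$, the set $H$ is definable from $\lambda$, and it contains the transitive collapse of every well-founded extensional relation on a subset of $\lambda$. Since the domain of $J$ contains all of $V_{\bar\lambda+1}$, it follows that $J(H(\bar\lambda^+))=H$. All reflections belong to $H$, so $L_\alpha(V_{\lambda+1})$ correctly recognizes counterexamples from their satisfaction relations. As $J(\beta)=\beta$, some counterexample has the form $J(\bar R)$. But $J\res H(\bar\lambda^+)$ is a reflection of $J(\bar R)$ with critical point above $\beta$.
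\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $W=L(V_{\lambda+1})[g]$. The models $V$, $L(V_{\lambda+1})$ and $W$ have the same $H$. By Theorem \ref{thm:ABL}, it suffices to verify the hypothesis of Lemma \ref{lem:subcompact} in $W$.

We regard conditions in $\Add(\lambda^+,1)$ as functions from ordinals less than $\lambda^+$ to $2$. Fix a condition $p$, a name $\dot A\in L(V_{\lambda+1})$ for a subset of $H$, and $\beta<\lambda$. The critical point of an I0-embedding is supercompact in $V_\lambda$, and we may assume that $\beta$ lies above it. In $L(V_{\lambda+1})$, define
\[R=\{(q,\varphi,a)\mid q\le p,\ a\in H,\ q\Vdash\text{``}(\check H,\in,\dot A)\models\varphi(\check a)\text{''}\}.\]
Lemma \ref{lem:inner} gives a reflection $\pi:(H(\bar\lambda^+),\in,\bar R)\to(H,\in,R)$ with critical point above $\beta$. Since $p$ is the weakest condition occurring in $R$, it has the form $\pi(\bar p)$ with $\bar p\in\Add(\bar\lambda^+,1)$.

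In $V_\lambda$, the cardinal $\bar\lambda$ is a singular strong limit above a supercompact cardinal. So $2^{\bar\lambda}=\bar\lambda^+$, by Solovay's theorem. Hence there is a filter $\bar g\subseteq\Add(\bar\lambda^+,1)$ in $V$ that contains $\bar p$ and meets every set that is dense below $\bar p$ and definable with parameters over $(H(\bar\lambda^+),\in,\bar R)$. The set $\pi[\bar g]$ is a chain of fewer than $\lambda$ conditions. Its union $q$ is therefore a condition below $p$.

\begin{claim*}
$q$ forces that $\ran(\pi)$ is an elementary substructure of $(H,\in,\dot A)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\varphi(v,w)$ be a formula and let $a\in H(\bar\lambda^+)$. Consider the conditions $r\le p$ that force either $\neg\exists v\,\varphi(v,\pi(a))$, or $\varphi(b,\pi(a))$ for some $b\in H$. They form a set that is dense below $p$ and definable over $(H,\in,R)$ from $\pi(a)$. By elementarity and the choice of $\bar g$, this set contains $\pi(\bar r)$ for some $\bar r\in\bar g$. In the second case, elementarity also lets us take $b\in\ran(\pi)$. Since $q\le\pi(\bar r)$, the condition $q$ forces the Tarski--Vaught criterion.
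\end{proof}

Thus $q$ forces that $\pi$ is a reflection of $\dot A$. Since $p$ was arbitrary, $g$ contains a condition of this kind.
\end{proof}

\subsection{Optimality}
If I0 is consistent, then the next observation and G\"odel's second incompleteness theorem show that subcompactness cannot be raised to supercompactness in Theorem \ref{thm:A}.

\begin{proposition}\label{prop:sharp}
If $\lambda$ is ultraexacting and some $\delta<\lambda$ is $\lambda$-supercompact, then $\ZFC$ is consistent with a proper class of I0-embeddings.
\end{proposition}

\begin{proof}
Let $i:V\to M$ witness that $\delta$ is $\lambda$-supercompact. Then $V_{\lambda+1}\subseteq M$, and $i(\delta)>\lambda$ is measurable in $M$. So $V_{\lambda+1}^\sharp$ exists in $M$, and hence in $V$. By \cite[Theorem D]{ABL}, the existence of this sharp for an ultraexacting $\lambda$ implies the conclusion.
\end{proof}

Subcompactness is already enough to separate $V$ from $\HOD$ at the successor of an exacting cardinal. The argument is related to the known failures of reflection after singularizing a cardinal while preserving its successor (compare \cite{DS}).

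\begin{proposition}\label{prop:cover}
Suppose that some $\delta<\lambda$ is $\lambda^+$-subcompact. If $\lambda$ is regular in an inner model $M$ of $\ZFC$, then $(\lambda^+)^M<\lambda^+$. In particular, if $\lambda$ is exacting, then $(\lambda^+)^{\HOD}<\lambda^+$.
\end{proposition}

\begin{proof}
Otherwise $M$ contains a sequence of surjections $f_\xi:\lambda\to\xi$ for $0<\xi<\lambda^+$. Let $\langle\lambda_n\mid n<\omega\rangle$ be cofinal in $\lambda$. Let $\pi$ be a reflection, of height $\bar\lambda$, of a set coding both sequences. Put $\eta=\sup\pi[\bar\lambda^+]<\lambda^+$ and
\[Z_n=\{\xi<\bar\lambda^+\mid\pi(\xi)\in f_\eta[\lambda_n]\}.\]
Let $0<\xi<\bar\lambda^+$. Since $\lambda$ is regular in $M$, there is $m$ with $f_\eta[\lambda_n]\cap\pi(\xi)\subseteq f_{\pi(\xi)}[\lambda_m]$. The set on the right lies in $\ran(\pi)$ and has size less than $\lambda$. Therefore $|Z_n\cap\xi|<\bar\lambda$. It follows that $|Z_n|\le\bar\lambda$ for every $n$, although $\bigcup_nZ_n=\bar\lambda^+$.

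The last sentence of the proposition holds because exacting cardinals are regular in $\HOD$ \cite[Theorem 2.10]{ABL}.
\end{proof}

\section{Forcing the Axiom of Choice}\label{sec:choice}

In this section we work in $\ZF$. For a cardinal $\mu$, the principle $\DC_\mu$ says the following: if $R$ relates every sequence of length less than $\mu$ from a set $X$ to some element of $X$, then there is $f:\mu\to X$ with $(f\res\xi)\mathrel Rf(\xi)$ for all $\xi<\mu$. We write $\DC_{<\nu}$ if $\DC_\mu$ holds for all cardinals $\mu<\nu$. We use these standard facts:
\begin{itemize}
\item $\DC_{<\mu}$ implies $\DC_\mu$ when $\mu$ is singular.
\item $\DC_\mu$ implies that $\mu^+$ is regular.
\item Under $\DC_{<\nu}$, a ${<}\nu$-closed forcing adds no sequences of length less than $\nu$ of ground model sets, and it preserves $\DC_{<\nu}$.
\end{itemize}

\begin{definition}
A cardinal $\delta$ is a \emph{Magidor cardinal} if for all $\beta<\delta<\gamma$ and all $x\in V_\gamma$, there are $\beta<\bar\delta<\bar\gamma<\delta$ and an elementary embedding $\pi:V_{\bar\gamma}\to V_\gamma$ with $\crit(\pi)=\bar\delta$, $\pi(\bar\delta)=\delta$ and $x\in\ran(\pi)$.
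\end{definition}

This is Magidor's form of supercompactness, and it is a $\Pi_2$ property. A Magidor cardinal $\delta$ is inaccessible, because a function $f:V_\beta\to\delta$ in the range of such a $\pi$ takes its values below $\bar\delta$.

\begin{lemma}\label{lem:magidor}
If $j$ is an I3-embedding at $\lambda$, then each member $\kappa_n$ of its critical sequence is both Magidor and extendible in $V_\lambda$.
\end{lemma}

\begin{proof}
Let $\beta<\kappa_0<\gamma<\kappa_1$ and $x\in V_\gamma$. The map $j\res V_\gamma$ witnesses the Magidor property of $\kappa_1$ for $\beta$, $j(\gamma)$ and $j(x)$. By elementarity, $\kappa_0$ has it for $\beta$, $\gamma$ and $x$. So $\kappa_0$ is Magidor in $V_{\kappa_1}\prec V_\lambda$. Restrictions of the powers of $j$ witness that $\kappa_0$ is extendible in $V_\lambda$. Applying $j$ repeatedly gives the statement for each $\kappa_n$.
\end{proof}

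For the rest of this section, $\kappa$ is an inaccessible cardinal such that $V_\kappa$ has unboundedly many Magidor cardinals, and we assume that $V=L(V_\kappa)$. We call $\lambda<\kappa$ \emph{stable} if every Magidor cardinal of $V_\lambda$ is a Magidor cardinal of $V_\kappa$. The goal is the following theorem.

\begin{theorem}\label{thm:forcing}
There is a partial order $\PP\subseteq V_\kappa$ such that the following hold whenever $G$ is $\PP$-generic over $V$.
\begin{enumerate}
\item $V[G]\models\ZFC$, and $\kappa$ is inaccessible in $V[G]$.
\item If $\mu<\kappa$ is inaccessible in $V$ and $V_\mu\prec V_\kappa$, then $V[G]_\mu\prec V[G]_\kappa$.
\item If the inaccessible cardinals are stationary in $\kappa$ in $V$, then every club of $\kappa$ in $V[G]$ contains a club from $V$.
\item Every stable $\lambda<\kappa$ that is exacting (respectively, ultraexacting) in $V$ remains so in $V[G]$.
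\end{enumerate}
\end{theorem}

\subsection{The iteration}
The forcing is a variant of Woodin's Easton iteration of collapses (\cite[Theorem 226]{Woodin}; see also \cite[Theorem 6.6]{ABL}). We give the details, because we need explicit control of its automorphisms.

Let $C$ consist of $\omega$, the Magidor cardinals of $V_\kappa$, and their limit points below $\kappa$. Let $\langle c_\xi\mid\xi<\kappa\rangle$ be the increasing enumeration of $C$. For $\beta\in C$, let $\beta^*$ be the next element of $C$. Throughout, $V_\gamma$ denotes a rank initial segment of the ground model. We define $\PP_\alpha\subseteq V_{\alpha+1}$ by recursion on $\alpha\in C\cup\{\kappa\}$.

Suppose that $G_\beta$ is $\PP_\beta$-generic. In $V[G_\beta]$, let $\nu_\beta\le\beta^*$ be the least regular cardinal that is at least $\beta$. Let $\CC_\beta$ be the set of partial functions $f$ on $\nu_\beta\times\beta^*$ with $|\dom(f)|<\nu_\beta$ and $f(\xi,\gamma)\in V_{2+\gamma}$, ordered by reverse inclusion. A directed union of fewer than $\nu_\beta$ elements of $\CC_\beta$ belongs to $\CC_\beta$. This needs no choice, since the domains are canonically wellordered.

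A \emph{term at $\beta$} is a set of the form
\[t=\{(s,a)\in\PP_\beta\times V_{\beta^*}\mid s\Vdash\check a\in\dot f\},\]
where $\dot f$ is a $\PP_\beta$-name for an element of $\CC_\beta$. We treat $t$ as a name equivalent to $\dot f$. Equivalent names give the same term, so we never have to choose names. Since $\beta^*$ is inaccessible, all terms at $\beta$ lie in $V_{\beta^*}$.

A condition in $\PP_\alpha$ is a function $p$ with the following properties:
\begin{itemize}
\item $\dom(p)\subseteq C\cap\alpha$, and each $p(\beta)$ is a non-empty term at $\beta$.
\item $\dom(p)\cap\gamma$ is bounded in $\gamma$ for every inaccessible $\gamma\le\alpha$.
\end{itemize}
We read $p(\beta)$ as the empty term when $\beta\notin\dom(p)$. We let $p\le q$ if $p\res\beta\Vdash p(\beta)\supseteq q(\beta)$ for all $\beta$. Put $\PP=\PP_\kappa$. Each $\PP_\alpha$ is a complete suborder of $\PP$, and $\PP_\alpha=\PP\cap V_\alpha$ when $\alpha\in C$ is inaccessible.

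Given a generic $G\subseteq\PP$, let $G_\alpha=G\cap\PP_\alpha$, and let $g_\beta$ be the function added by $\CC_\beta$. For $p\in\PP_\alpha$ we have
\begin{equation}\label{eq:filter}
p\in G_\alpha\quad\Longleftrightarrow\quad p(\beta)^{G_\beta}\subseteq g_\beta\ \text{ for all }\beta\in C\cap\alpha.
\end{equation}
Indeed, if $r\not\le p$, then for some $\beta$ an extension of $r\res\beta$ forces $p(\beta)\not\subseteq r(\beta)$. Then $r$ has an extension forcing $p(\beta)\not\subseteq\dot g_\beta$.

\begin{lemma}\label{lem:closed}
If $\alpha<\alpha'$ are in $C\cup\{\kappa\}$, then the tail $\PP_{\alpha'}/G_\alpha$ is ${<}\nu_\alpha$-closed in $V[G_\alpha]$.
\end{lemma}

\begin{proof}
Let $\mu<\nu_\alpha$, and take a $\PP_\alpha$-name for a descending sequence $\langle p_\xi\mid\xi<\mu\rangle$ in the tail. For $\beta\in C\cap[\alpha,\alpha')$, let $r(\beta)$ be the term that denotes $\bigcup_{\xi<\mu}p_\xi(\beta)^{G_\beta}$ if this union is in $\CC_\beta$, and $\emptyset$ otherwise.

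The domain of $r$ is covered by the domains of the possible values of the $p_\xi$. These values are indexed by a subset of $\PP_\alpha\times\mu$, which lies in $V_{\alpha^*}$. So $\dom(r)$ is bounded below every inaccessible cardinal, and $r$ is a condition. By induction on $\beta$, the restriction $r\res\beta$ lies below every $p_\xi\res\beta$ in the tail. It therefore forces the union at $\beta$ to be directed, and hence to be in $\CC_\beta$. Thus $r$ is a lower bound.
\end{proof}

\begin{lemma}\label{lem:DC}
Let $\alpha\in C$.
\begin{enumerate}
\item In $V[G_\alpha]$, the ordinal $\alpha$ is a cardinal, $\nu_\alpha\le\alpha^+$, and $V_\kappa[G_\alpha]\models\DC_{<\nu_\alpha}$.
\item Every sequence in $V[G]$ of fewer than $\nu_\alpha$ elements of $V_\kappa[G_\alpha]$ belongs to $V[G_\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) holds for $\alpha$. In $V[G_\alpha]$, the cardinal $\kappa$ is inaccessible. So any instance of $\DC_{<\nu_\alpha}$ on a subset of $V_\kappa[G_\alpha]$ restricts to an instance on a rank initial segment whose height has cofinality $\nu_\alpha$, and therefore has a solution. Together with Lemma \ref{lem:closed}, this gives (2). It also shows that $V_\kappa[G_{\alpha'}]\models\DC_{<\nu_\alpha}$ for all $\alpha'\in C$ above $\alpha$.

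We prove (1) by induction. The case $\alpha=\omega$ is trivial. If $\alpha$ is a limit point of $C$, then the previous paragraph shows that $\alpha$ is a limit of cardinals in $V[G_\alpha]$ and that $V_\kappa[G_\alpha]\models\DC_{<\alpha}$. If $\alpha$ is regular there, we are done. Otherwise $\DC_\alpha$ holds and $\nu_\alpha=\alpha^+$.

For the successor step, let $\delta=\alpha^*$ and $\nu=\nu_\alpha$. In $V[G_\delta]$, every $V_\gamma$ with $\gamma<\delta$ is wellorderable, of size at most $\nu$. Let $(X,R)\in V_\kappa[G_\delta]$ be an instance of $\DC_\nu$. Choose $\gamma\in(\delta,\kappa)$ such that $V_\gamma\prec V_\kappa$ contains a name for it. Since $\delta$ is Magidor in $V_\kappa$, there is $\pi:V_{\bar\gamma}\to V_\gamma$ as in the definition, with critical point $\bar\delta>\alpha+\omega$, and with $\PP_\delta$ and this name in its range.

The preimage of $\PP_\delta$ is $\PP_\delta\cap V_{\bar\delta}$. This is the complete suborder given by $\PP_\alpha$ followed by the restriction of $\CC_\alpha$ to $\nu\times\bar\delta$. So, with $\bar G=G_\delta\cap V_{\bar\delta}$, the map $\pi$ lifts to
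\[\pi:V_{\bar\gamma}[\bar G]\longrightarrow V_\gamma[G_\delta].\]
Let $\pi(\bar X,\bar R)=(X,R)$. In $V[G_\delta]$, the set $V_{\bar\gamma}$ is wellorderable, and hence so is $\bar X$. A sequence from $\bar X$ of length less than $\nu$ is given by a sequence of names, which lies in $V[G_\alpha]$ by (2). So the sequence belongs to $V_{\bar\gamma}[\bar G]$, and $\bar R$ relates it to an element of $\bar X$. Using the wellordering, we obtain a solution $\bar f:\nu\to\bar X$ for $\bar R$. Since $\nu<\bar\delta$, the function $\pi\circ\bar f$ is a solution for $R$.

In the same way, any function from $\nu$ to $\delta$ in $V[G_\delta]$ lies in the range of such a lift, and so it is bounded by $\bar\delta$. Hence $\delta=\nu^+=\nu_\delta$ in $V[G_\delta]$, and (1) holds for $\delta$.
\end{proof}

\begin{lemma}\label{lem:ranks}
For every $\xi<\kappa$ we have $V[G]_\xi=V[G_{c_\xi}]_\xi$, and this set has size less than $\kappa$ in $V[G]$.
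\end{lemma}

\begin{proof}
We prove the equality by induction; limit stages are immediate. Suppose that it holds for $\xi$, and let $\beta=c_\xi$. The set $V[G_\beta]_\xi$ is a surjective image of some $V_\gamma$ with $\gamma<\beta^*$. So it has size at most $\nu_\beta<\nu_{\beta^*}$ in $V[G_{\beta^*}]$. By Lemma \ref{lem:DC}, all its subsets in $V[G]$ lie in $V[G_{\beta^*}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}(1)--(3)]
(1) The functions $g_\beta$ wellorder $V_\kappa$, so $V[G]=L(V_\kappa)[G]$ satisfies $\ZFC$. The cardinal $\kappa$ is regular by Lemma \ref{lem:DC}, and it is a strong limit by Lemma \ref{lem:ranks}.

(2) Every element of $V[G]_\kappa$ has a $\PP_\beta$-name in $V_\kappa$ for some $\beta<\kappa$. So, for each formula, the forcing relation for $V[G]_\kappa$ is definable over $V_\kappa$. We have $c_\mu=\mu$, so the elements of $V[G]_\mu$ are exactly the values of such names in $V_\mu$. Let $\sigma\in V_\mu$ be such a name, and let $\varphi$ be a formula. Densely many conditions force either $\neg\exists v\,\varphi(v,\sigma)$, or $\varphi(\tau,\sigma)$ for some name $\tau$. By elementarity, densely many conditions in $\PP_\mu$ do so with $\tau\in V_\mu$. The filter $G_\mu$ contains one of them, and the Tarski--Vaught criterion follows.

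(3) Let $\dot D$ be a name for a club, and let $\xi<\kappa$. There is an inaccessible $\mu\in C$ such that the conditions in $\PP_\mu$ deciding $\min(\dot D\setminus\xi)$ are dense in $\PP_\mu$, and hence predense in $\PP$. So the possible values of $\min(\dot D\setminus\xi)$ have a supremum $h(\xi)<\kappa$. Every limit ordinal closed under $h$ is forced to lie in $\dot D$.
\end{proof}

\subsection{Changing the generic filter}
A \emph{swap at $\beta$} is a pair $s=(f,f')$ of elements of $\CC_\beta$. It acts on partial functions on $\nu_\beta\times\beta^*$ by exchanging the two values $f(z)$ and $f'(z)$ at each $z\in\dom(f)\cap\dom(f')$. This action is an automorphism of $\CC_\beta$ that preserves domains.

Suppose that $e$ is an automorphism of $\PP_\beta$ and $\dot s$ is a $\PP_\beta$-name for a swap. We extend $e$ to $\PP_{\beta^*}$ by letting $e(q)(\beta)$ be the unique term such that
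\[e(q)(\beta)^{e[G_\beta]}=\dot s^{G_\beta}\bigl(q(\beta)^{G_\beta}\bigr)\]
is forced. This makes sense because $V[e[G_\beta]]=V[G_\beta]$, so the two filters give the same $\CC_\beta$. The extension is again an automorphism. It does not change the domains of conditions, so the construction passes through limit stages.

Thus, by specifying a name for a swap $s_\beta$ at each $\beta\in C$, possibly in terms of the automorphism built below $\beta$, we obtain an automorphism $e$ of $\PP$. For $G'=e[G]$, we have $V[G']=V[G]$, and the generic functions of $G'$ are $g'_\beta=s_\beta(g_\beta)$.

The first application is the usual homogeneity of such iterations (compare \cite{DF}).

\begin{lemma}\label{lem:homogeneous}
Let $\alpha\in C$ and let $\sigma$ be a $\PP_\alpha$-name. If $p\in\PP$ forces $\varphi(\sigma)$, then so does $p\res\alpha$.
\end{lemma}

\begin{proof}
Otherwise some $q\le p\res\alpha$ forces $\neg\varphi(\sigma)$. After extending $p$, we may assume that $p\res\alpha=q\res\alpha$. Build $e$ with trivial swaps below $\alpha$, and with $s_\beta=(p(\beta)^{G_\beta},q(\beta)^{e[G_\beta]})$ for $\beta\ge\alpha$. Then $e$ fixes $\sigma$, so $e(p)$ forces $\varphi(\sigma)$. But $e(p)(\beta)$ and $q(\beta)$ are forced to agree on their common domain for every $\beta$. So $e(p)$ and $q$ are compatible, a contradiction.
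\end{proof}

The next lemma is the main step. The idea of altering a generic filter so that it contains the image of another one goes back to Woodin's surgery argument (see \cite{Cummings}).

Suppose that $\lambda<\kappa$ is stable and that $j$ is an I3-embedding at $\lambda$ with critical sequence $\langle\kappa_n\mid n<\omega\rangle$. By stability, $C\cap\lambda$ and $\langle\PP_\beta\mid\beta\in C\cap\lambda\rangle$ are definable over $V_\lambda$ without parameters. By Lemma \ref{lem:magidor}, the set $C\cap\lambda$ is unbounded in $\lambda$. Hence $\lambda\in C$, $c_{\kappa_n}=\kappa_n$ for all $n$, and $j(\PP_\beta)=\PP_{j(\beta)}$. Since $\lambda$ is singular, $j_+$ maps $\PP_\lambda$ into itself, preserving the order.

\begin{lemma}\label{lem:surgery}
In this situation, for every generic $G\subseteq\PP$ there is a generic $G'\subseteq\PP$ with $V[G']=V[G]$ and $j_+[G_\lambda]\subseteq G'_\lambda$.
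\end{lemma}

\begin{proof}
Given $p\in\PP$, we construct $r\le p$ and an automorphism $e$ such that $G'=e[G]$ is as required whenever $r\in G$. The lemma then follows by density.

If $\beta<\kappa_1$ or $\beta\ge\lambda$, let $r(\beta)=p(\beta)$ and use the trivial swap. Now let $\kappa_{n+1}\le\beta<\kappa_{n+2}$, and suppose that $e$ has been defined on $\PP_\beta$. In $V[G_\beta]$, put $G'_\beta=e[G_\beta]$ and
\[u_\beta=\bigcup\bigl\{j(q)(\beta)^{G'_\beta}\mid q\in G_{\kappa_{n+1}}\bigr\}.\]
Let $m_\beta=u_\beta$ if $u_\beta\in\CC_\beta$, and let $m_\beta=\emptyset$ otherwise. Let $r_\beta$ extend $p(\beta)^{G_\beta}$ by giving the value $\emptyset$ to the remaining points of $\dom(m_\beta)$. Let $r(\beta)$ be the term for $r_\beta$, and use the swap $(r_\beta,m_\beta)$ at $\beta$.

For such $\beta$, we have $r(\beta)=p(\beta)$ unless $\beta\in\dom(j(q))$ for some $q\in\PP_{\kappa_{n+1}}$. If $\gamma\in(\kappa_{n+1},\kappa_{n+2}]$ is inaccessible, then each of these domains is bounded below $\gamma$, and $\PP_{\kappa_{n+1}}\in V_\gamma$. So their union is bounded below $\gamma$ as well. Hence $r$ is a condition, and $r\le p$.

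Assume that $r\in G$. By \eqref{eq:filter}, it suffices to prove the following claim.

\begin{claim*}
$j_+(q)(\beta)^{G'_\beta}\subseteq g'_\beta$ for all $q\in G_\lambda$ and all $\beta\in C\cap\lambda$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use induction on $\beta$. Below $\kappa_1$ the claim holds because $G'_{\kappa_1}=G_{\kappa_1}$ and
\[j_+(q)\res\kappa_1=j(q\res\kappa_0)=q\res\kappa_0.\]
Let $\kappa_{n+1}\le\beta<\kappa_{n+2}$, so that $j_+(q)(\beta)=j(q\res\kappa_{n+1})(\beta)$. The induction hypothesis and \eqref{eq:filter} give $j_+(q)\res\beta\in G'_\beta$ for all $q\in G_\lambda$. Since $G_\lambda$ is directed and $j_+$ preserves the order, $u_\beta$ is a directed union of elements of $\CC_\beta$.

We count its members in $V[G_\beta]$. If $\beta>\kappa_{n+1}$, they are indexed by a subset of $V_{\kappa_{n+1}}$, which has size at most $\nu_{\kappa_{n+1}}<\nu_\beta$. If $\beta=\kappa_{n+1}$, then $j(q)(\beta)=j(q(\kappa_n))$. So they are indexed by a subset of $V_{\kappa_n^*}$, which has size less than $\kappa_{n+1}\le\nu_\beta$. In both cases $u_\beta\in\CC_\beta$, and so $m_\beta=u_\beta$.

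Finally, $r_\beta\subseteq g_\beta$ and $\dom(m_\beta)\subseteq\dom(r_\beta)$. The swap therefore turns $g_\beta$ into a function $g'_\beta$ that extends $m_\beta$.
\end{proof}
This completes the proof of the lemma.
\end{proof}

\subsection{Preserving exacting and ultraexacting cardinals}

\begin{proof}[Proof of Theorem \ref{thm:forcing}(4)]
Let $\lambda<\kappa$ be stable and exacting in $V$. Call $\sigma\in V_\lambda$ a \emph{bounded name} if it is a $\PP_\beta$-name for some $\beta\in C\cap\lambda$. By Lemma \ref{lem:ranks}, the elements of $V[G]_\lambda$ are the values of bounded names. For $\tau\in V_{\lambda+1}$, put
\[\tau[G]=\bigcup\{\sigma^G\mid\sigma\text{ is a bounded name and }(s,\sigma)\in\tau\text{ for some }s\in G\}.\]
This depends only on $G_\lambda$.

\begin{claim*}
Every $x\in V[G]_{\lambda+1}$ equals $\tau[G]$ for some $\tau\in V_{\lambda+1}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
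Since $\lambda$ has countable cofinality, $x=\bigcup_n\sigma_n^G$ for some sequence $\langle\sigma_n\mid n<\omega\rangle\in V[G]$ of bounded names. By Lemma \ref{lem:DC}, this sequence has a $\PP_{c_1}$-name $\dot y$. Let $\tau$ be the set of pairs $(s,\sigma)$ such that $s\in\PP_{c_1}$, $\sigma$ is a bounded name, and $s\Vdash\check\sigma\in\ran(\dot y)$.
\end{proof}

Let $B\subseteq V[G]_{\lambda+1}$ be defined in $V[G]$ by a formula $\psi(v,\eta)$ with an ordinal parameter $\eta$. In $V$, consider the ordinal definable set
\[A=\{p\oplus\tau\mid p\in\PP_\lambda,\ \tau\in V_{\lambda+1},\ p\Vdash_\PP\psi(\tau[\dot G],\check\eta)\}\subseteq V_{\lambda+1}.\]
By the claim and Lemma \ref{lem:homogeneous},
\begin{equation}\label{eq:B}
B=\{\tau[G]\mid p\oplus\tau\in A\text{ for some }p\in G_\lambda\}.
\end{equation}

\begin{claim*}
For every I3-embedding $j$ at $\lambda$ in $V$, there is an I3-embedding $k$ at $\lambda$ in $V[G]$ with the following property: if $p\in G_\lambda$, $\tau\in V_{\lambda+1}$ and $j_+(p\oplus\tau)\in A$, then $k_+(\tau[G])\in B$.
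\end{claim*}

\begin{proof}[Proof of the Claim]
Take $G'$ as in Lemma \ref{lem:surgery}. For each $n$, the embedding $j$ lifts to an elementary embedding $V_\lambda[G_{\kappa_n}]\to V_\lambda[G'_{\kappa_{n+1}}]$. The union of these lifts is the map $k$ given by $k(\sigma^G)=j(\sigma)^{G'}$ for bounded names $\sigma$. By Lemma \ref{lem:ranks} and the equality $V[G']=V[G]$, it restricts to elementary embeddings
\[V[G]_{\kappa_n}\longrightarrow V[G]_{\kappa_{n+1}}.\]
The first of these is the inclusion, so $V[G]_{\kappa_0}\prec V[G]_{\kappa_1}$. Applying $k$ repeatedly, we see that the $V[G]_{\kappa_n}$ form an elementary chain. Hence $k$ is an I3-embedding at $\lambda$ in $V[G]$ that extends $j$.

Let $\tau_n=\tau\cap V_{\kappa_n}$. Then $k(\tau_n[G])=j(\tau_n)[G']$. Since $k_+$ commutes with countable unions,
\[k_+(\tau[G])=\bigcup_nj(\tau_n)[G']=j_+(\tau)[G'].\]
Now suppose that $p\in G_\lambda$ and $j_+(p)\oplus j_+(\tau)\in A$. Then $j_+(p)\in G'$, so $\psi(j_+(\tau)[G'],\eta)$ holds in $V[G']$. As $V[G']=V[G]$, this says that $k_+(\tau[G])\in B$.
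\end{proof}

Given $x\in B$, use \eqref{eq:B} to write $x=\tau[G]$ with $p\in G_\lambda$ and $p\oplus\tau\in A$. Since $\lambda$ is exacting in $V$, there is $j$ with $j_+(p\oplus\tau)\in A$. The corresponding $k$ satisfies $k_+(x)\in B$. So $\lambda$ is exacting in $V[G]$.

If $\lambda$ is ultraexacting in $V$, choose $j$ with $j_+[A]\subseteq A$. By \eqref{eq:B}, the corresponding $k$ satisfies $k_+[B]\subseteq B$. So $\lambda$ is ultraexacting in $V[G]$.
\end{proof}

\section{Exacting Cardinals above Extendible Cardinals}\label{sec:strength}

\subsection{Removing the Reinhardt cardinal}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We treat exacting cardinals; the ultraexacting case is identical. Fix an I3-embedding $j$ at $\lambda$, with critical sequence $\langle\kappa_n\mid n<\omega\rangle$. Consistency statements are absolute, so it suffices to find the required set models in a generic extension of an inner model.

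(1) By Lemma \ref{lem:magidor}, the cardinal $\kappa_0$ is extendible in $V_\lambda$. Extendibility is $\Pi_3$ and $\lambda\in C^{(3)}$, so $\kappa_0$ is extendible. Take an elementary embedding $i:V_\lambda\to V_\gamma$ with critical point $\kappa_0$ and $\kappa=i(\kappa_0)>\lambda$. Then $\kappa$ is inaccessible and $V_{\kappa_0}\prec V_\kappa$. Since also $V_{\kappa_0}\prec V_\lambda$, Lemma \ref{lem:magidor} shows that $V_\kappa$ has unboundedly many Magidor cardinals. Every Magidor cardinal of $V_\lambda$ is Magidor in $V$, and hence in $V_\kappa$. So $\lambda$ is stable.

Force with $\PP$ over $L(V_\kappa)$, and let $W$ be the extension. By Theorem \ref{thm:forcing}, $W_\kappa$ is a model of $\ZFC$ in which $\lambda$ is exacting, and $W_{\kappa_0}\prec W_\kappa$. The proof of part (4) of that theorem extends $j$ to an I3-embedding of $W_\lambda$. So $W_{\kappa_0}\prec W_\lambda$, and by Lemma \ref{lem:magidor} both models have unboundedly many extendible cardinals. It follows that $\kappa_0<\lambda$ is a limit of cardinals that are extendible in $W_\kappa$.

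(2) Since $V_\lambda\prec V_\kappa$, the cardinal $\lambda$ is stable and $V_\kappa$ has unboundedly many Magidor cardinals. Let $W$ be as before, so that $\lambda$ is exacting in $W_\kappa$. Theorem \ref{thm:forcing}(2) gives $W_{\kappa_n}\prec W_\kappa$ for all $n$, and hence $W_\lambda\prec W_\kappa$. The cardinals $\kappa_n$ are extendible in $W_\lambda$, and so they are extendible in $W_\kappa$.
\end{proof}

\subsection{An equiconsistency}

\begin{definition}[$\ZF$]\label{def:vop}
Let $\kappa$ be inaccessible. Given $A\subseteq V_\kappa$, call $\lambda<\kappa$ an \emph{$A$-point} if $(V_\lambda,A\cap V_\lambda)\prec(V_\kappa,A)$.
\begin{enumerate}
\item $\kappa$ is \emph{I1-Vop\v{e}nka} if for every $A\subseteq V_\kappa$ there are an $A$-point $\lambda$ and an I3-embedding $j$ at $\lambda$ such that $j_+(x)\in A$ for all $x\in A\cap V_{\lambda+1}$.
\item $\kappa$ is \emph{weakly I1-Vop\v{e}nka} if for every $A\subseteq V_\kappa$ there is an $A$-point $\lambda$ such that for every $x\in A\cap V_{\lambda+1}$, some I3-embedding $j$ at $\lambda$ satisfies $j_+(x)\in A$.
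\end{enumerate}
\end{definition}

Clause (1) is equivalent to the formulation in the introduction. To see this, apply it to a set that codes $A$ together with the satisfaction relations of all the structures $(V_{\lambda+1},A\cap V_{\lambda+1})$.

Even clause (2) contradicts the Axiom of Choice. Let $A$ consist of one cofinal set $s_\lambda\subseteq\lambda$ of least order type for each limit ordinal $\lambda<\kappa$. If $j$ is an I3-embedding at $\lambda$ with $j_+(s_\lambda)\in A$, then $j_+(s_\lambda)=s_\lambda$. Since $s_\lambda$ has order type $\omega$, the embedding $j$ fixes it pointwise, which is impossible.

Recall from \cite{BKW} that $\kappa$ is \emph{totally Reinhardt} if it is inaccessible and, for each $A\subseteq V_\kappa$, some $\kappa_0<\kappa$ is the critical point of elementary embeddings $j:V_\kappa\to V_\kappa$ that preserve $A$ and send $\kappa_0$ arbitrarily high. Such a cardinal is I1-Vop\v{e}nka. Indeed, we may assume that the embeddings also preserve the club $D$ of $A$-points. Then $D$ is unbounded in $\kappa_0$. So $D$ contains the critical sequence of any such $j$ and its supremum $\lambda$, and $j\res V_\lambda$ is as required.

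\begin{lemma}[$\ZF$]\label{lem:stationary}
Let $\kappa$ be inaccessible.
\begin{enumerate}
\item If $\kappa$ is I1-Vop\v{e}nka, then the ultraexacting cardinals are stationary in $\kappa$.
\item If the ultraexacting cardinals are stationary in $\kappa$, then $\kappa$ is I1-Vop\v{e}nka in $L(V_\kappa)$.
\end{enumerate}
The same holds for weakly I1-Vop\v{e}nka cardinals and exacting cardinals.
\end{lemma}

\begin{proof}
(1) Let $D\subseteq\kappa$ be a club. For each limit ordinal $\lambda<\kappa$ that is not ultraexacting, let $A_\lambda$ be the least ordinal definable counterexample. Put
\[A=\{\lambda\oplus x\mid A_\lambda\text{ is defined and }x\in A_\lambda\}\cup\{\{\xi\}\mid\xi\in D\}.\]
Take $\lambda$ and $j$ as in Definition \ref{def:vop}(1). The club $D$ can be read off from the elements of $A$ of successor rank, so $\lambda\in D$. Suppose that $A_\lambda$ is defined. For $x\in A_\lambda$ we have $\lambda\oplus j_+(x)=j_+(\lambda\oplus x)\in A$, and so $j_+(x)\in A_\lambda$. This contradicts the choice of $A_\lambda$. Hence $\lambda$ is ultraexacting. The weak case is the same, with $j$ depending on $x$.

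(2) Let $A\subseteq V_\kappa$ be in $L(V_\kappa)$. Then $A$ is ordinal definable from some $z\in V_\kappa$. Choose an ultraexacting (respectively, exacting) $A$-point $\lambda$ with $z\in V_\lambda$, and apply Lemma \ref{lem:parameters} to $A\cap V_{\lambda+1}$. The resulting embeddings belong to $V_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In $\ZFC$, a regular limit of exacting cardinals is inaccessible. So Lemma \ref{lem:stationary}(2) turns a model of either $\ZFC$ theory into a model of the corresponding $\ZF$ theory.

Conversely, let $\kappa$ be I1-Vop\v{e}nka, or weakly so. This passes to $L(V_\kappa)$, so we may assume that $V=L(V_\kappa)$. Let $S$ be the set of ultraexacting (respectively, exacting) cardinals $\lambda<\kappa$ with $V_\lambda\prec V_\kappa$. By Lemma \ref{lem:stationary}(1), the set $S$ is stationary. Its elements are stable, and $V_\kappa$ has unboundedly many Magidor cardinals by Lemma \ref{lem:magidor}.

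\begin{claim*}
The inaccessible cardinals are stationary in $\kappa$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $D$ be a club. It is ordinal definable from some $z\in V_\kappa$. Pick a limit point $\lambda\in S$ of $D$ with $z\in V_\lambda$. Lemma \ref{lem:parameters}, applied to $\{D\cap\lambda\}$, gives an I3-embedding $j$ at $\lambda$ with $j_+(D\cap\lambda)=D\cap\lambda$. For $\xi<\crit(j)$, the ordinal $\min(D\setminus\xi)$ is fixed by $j$, so it is less than $\crit(j)$. Hence the inaccessible cardinal $\crit(j)$ belongs to $D$.
\end{proof}

Now let $G$ be $\PP$-generic. By Theorem \ref{thm:forcing}, $V[G]$ is a model of $\ZFC$ in which $\kappa$ is inaccessible, $S$ is stationary, and every element of $S$ is ultraexacting (respectively, exacting).
\end{proof}

\subsection{Concluding remarks}

\subsubsection{}
We have not settled whether an exacting cardinal above an extendible cardinal is consistent relative to a traditional large cardinal axiom. Theorem \ref{thm:A} gives the local version of this configuration, in which the reflection reaches $H(\lambda^+)$. By Proposition \ref{prop:sharp}, the next step for ultraexacting cardinals needs more than I0. We know of no such obstruction for exacting cardinals.

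\begin{question}
Is it consistent, relative to I0, that $\lambda$ is exacting and some $\delta<\lambda$ is $\lambda$-supercompact?
\end{question}

\subsubsection{}
It is conjectured in \cite{ABL} that an ultraexacting cardinal above an extendible cardinal yields a set model of $\ZF$ with a rank-Berkeley cardinal. This also remains open. Theorem \ref{thm:C} shows that a stationary set of ultraexacting cardinals does yield an inner model with a large cardinal that contradicts the Axiom of Choice. It also shows that the conjecture, if true, would derive the consistency of a rank-Berkeley cardinal from that of an I1-Vop\v{e}nka cardinal, whose definition involves no embeddings beyond $V_{\lambda+1}$.

\end{document}
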